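\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}
\title{Sparse sumsets avoiding squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a local--global principle for squarefree integers in sums of
arbitrary sparse sets. If three subsets of $[1,x]$ have
$x^{1/3+\epsilon}$ elements each, or two have $x^{1/2-o(1)}$ elements
each, then $(\log x)^{O(1)}$ primes account for the square factors of
almost all sums. For two sets of density
$\delta\geq x^{-1/2+\epsilon}$ we determine the order of magnitude of
the number of primes needed. We also show that $x^{1/8+\epsilon}$
integers up to $x$ have a squarefree subset sum, unless one prime
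square divides almost all of them.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $A\subseteq[1,x]\cap\N$. When must some sum of elements of $A$ be
squarefree? Confirming a conjecture of Erd\H os and Freud, Erd\H os and
Freiman \cite{EF} proved that $|A|>x/4$ forces a squarefree subset sum
for large $x$, and Nathanson and S\'ark\"ozy \cite{NS} bounded the
number of summands. The sets for which $A+A$ contains no squarefree
integer were determined by Filaseta \cite{Fil} for densities above
$1-\frac{8}{\pi^2}$, by Schoen (see \cite{SP}) for densities at least
$0.1$, and by Schlage-Puchta \cite{SP} for densities above
$\frac14-\frac{2}{\pi^2}=0.0473\ldots$. Each of these results says that
congruences are the only obstruction. Just below the last value,
\cite{SP} gives examples built from arbitrarily many primes. For smaller
sets one should therefore ask whether congruences remain the only
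obstruction, and how many primes they essentially involve. We answer
these questions for sets whose size is a fractional power of $x$.

Say that a set $E$ of primes \emph{controls $A_1+\dots+A_h$ up to
$\eta$} if at most $\eta|A_1|\cdots|A_h|$ tuples in
$A_1\times\dots\times A_h$ have a sum divisible by the square of a prime
outside $E$. The proportion of squarefree sums is then determined, up to
$\eta$, by congruences modulo the squares of the primes in $E$. In
particular, if no sum is squarefree, these congruences explain all but a
proportion $\eta$ of the sums. The set $E$ has to depend on the $A_i$,
since all their elements may be multiples of one large square.

\begin{Theo}\label{main}
For every $\eta>0$ there is some $\nu>0$ with the following property.
Let $\epsilon>0$, let $x>x_0(\epsilon,\eta)$, and let
$A,B,C\subseteq[1,x]\cap\N$.
\begin{enumerate}
\item[(i)] If $|A|,|B|,|C|\geq x^{1/3+\epsilon}$, then $A+B+C$ is
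controlled up to $\eta$ by $(\log x)^{O_\epsilon(1)}$ primes.
\item[(ii)] If $|A|,|B|\geq x^{1/2-\nu}$, then $A+B$ is controlled up to
$\eta$ by $(\log x)^{O(1)}$ primes.
\item[(iii)] Let $x^{-1/2+\epsilon}\leq\delta\leq\frac1{100}$, and put
$w=\frac{\log(1/\delta)}{\log\log(1/\delta)}$. If
$|A|,|B|\geq\delta x$, then $A+B$ is controlled up to $\eta$ by
$O_{\epsilon,\eta}(w^2)$ primes.
\item[(iv)] For every $\delta$ as in {\rm(iii)} there is a set $A$ with
$|A|\geq\delta x$, such that $A+A$ contains no squarefree integer, and
$\gg w^2$ primes are needed to control $A+A$ up to $\frac14$.
\end{enumerate}
\end{Theo}

Call an infinite set $A\subseteq\N$ \emph{well distributed} if, for each
fixed $n$, the proportion of its elements up to $x$ that are congruent
to $r$ modulo $q$ is $1/q+O((\log x)^{-n})$, uniformly in $r$ and $q$.
This condition of Siegel--Walfisz type, imposed on one summand, now
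gives an asymptotic formula.

\begin{Cor}
Let $A,B,C\subseteq\N$, where $A$ is well distributed. If for large $x$
each set has at least $x^{1/3+\epsilon}$ elements up to $x$, then the
proportion of triples of such elements with squarefree sum tends to
$6/\pi^2$. The same holds for pairs if $A$ and $B$ have at least
$x^{1/2-o(1)}$ elements up to $x$. If they have at least $x^{1/2-\nu}$
elements up to $x$, where $\nu>0$ is a suitable absolute constant, then
$A+B$ contains infinitely many squarefree integers.
\end{Cor}

For the original question on subset sums, much smaller sets can be
treated. Write $\Sigma(A)$ for the set of subset sums of $A$.

\begin{Theo}\label{subset}
Let $0<\epsilon\leq\frac1{100}$ and $x>x_0(\epsilon)$. Let
$A\subseteq[1,x]\cap\N$, and suppose that $\Sigma(A)$ contains no
squarefree integer.
\begin{enumerate}
\item[(i)] If $|A|\geq x^{1/8+\epsilon}$, then the square of some prime
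divides all but at most $|A|^{1-\epsilon}$ elements of $A$.
\item[(ii)] If $|A|\geq x^{1/5+\epsilon}$, then there is an integer $d$
dividing all but at most $|A|^{1-\epsilon}$ elements of $A$, such that
$\gcd(n,d)$ is not squarefree for any $n\in\Sigma(A)$.
\end{enumerate}
\end{Theo}

We remark that $x^{1/2}$ is a natural barrier. Erd\H os and S\'ark\"ozy
\cite{ES} applied the large sieve with square moduli to the opposite
problem, in which all sums are squarefree. In our setting it disposes
only of primes larger than $\delta^{-1/2}$, and gives nothing once
$\delta\leq x^{-1/2}$. Moreover, parts (i) and (ii) of
Theorem~\ref{main} fail in $\mathbb F_2[t]$, where the squares of norm
at most $x$ form an additive group with about $x^{1/2}$ elements. We
pass the barrier by showing that a counterexample would have a similar
additive structure, and that over $\Z$ this structure yields a set
violating Gallagher's larger sieve \cite{Gal}. For part (ii) we adapt
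the differenced larger sieve of Green and Harper \cite{GH}. Squarefree
integers in special sparse sumsets, defined by digits, are studied in
\cite{FK,DES}, and another form of the larger sieve modulo squares
appears in \cite{DER}.

We expect both theorems to hold for sets of size $x^\epsilon$, but
cannot prove this. For intervals, such a version of
Theorem~\ref{main} would imply that gaps between squarefree integers are
$O(x^\epsilon)$. For arithmetic progressions, our exponent $1/3$
corresponds to the classical range $q\leq x^{2/3-\epsilon}$ of moduli,
see \cite{Hoo}.

\section{Proof of part (i)}

A \emph{class} is a residue class modulo the square of a prime. Its
\emph{mass} with respect to a finite set is the proportion of that set
which it contains. If no set is named, we mean $A$. Denote by
$\alpha_p(r)$, $\beta_p(r)$, $\gamma_p(r)$ the masses of $r\bmod p^2$
with respect to $A,B,C$, and put $\|\alpha_p\|^2=\sum_r\alpha_p(r)^2$.
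We write $U\lesssim V$ for $U\leq x^{o(1)}V$. The first four lemmas are
also used in later sections. We begin with the inequality behind the
larger sieve.

\begin{Lem}\label{larger}
Let $Y\subseteq[-x,x]\cap\Z$, and let $\cP$ be a finite set of primes.
The number of $(y,y',p)\in Y^2\times\cP$ with $p\mid y-y'$ is at most
$\omega|Y|^2+|\cP||Y|$, where $\omega=2\log x$. If all primes in $\cP$
exceed $x^\kappa$, we may take $\omega=2/\kappa$.
\end{Lem}
\begin{proof}
A nonzero difference has at most $\omega$ prime factors in $\cP$.
\end{proof}

Large squares are handled by factoring a difference of two squares, a
classical device (compare \cite{FK}).

\begin{Lem}\label{large}
Let $A,B$ be finite sets of at least $K$ integers, with
$A+B\subseteq[-3x,3x]$. The proportion of pairs $(a,b)$ such that $a+b$
is nonzero and divisible by $q^2$ for some integer $q\geq Q$ is
$\lesssim(x/(KQ^2))^{1/2}$.
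\end{Lem}
\begin{proof}
Averaging over subsets, we may assume $|A|=|B|=K$. Let $Z$ be the number
of pairs in question, and for each fix a representation $a+b=mq^2$ with
$q\geq Q$. There are at most $6x/Q^2$ values of $m$. Let $n(a,m)$ count
the $b$ belonging to given $a$ and $m$. For $b\neq b'$ the equation
$b-b'=m(q-q')(q+q')$ has $\lesssim1$ solutions $(m,q,q')$, and each
determines $a$. Hence $\sum n(a,m)^2\lesssim K^2$, and Cauchy's
inequality gives $Z^2\lesssim K^3x/Q^2$.
\end{proof}

\begin{Lem}\label{tuples}
Let $t\in\N$, and let $\cF$ be a finite family of classes, each of mass
greater than $\sigma$, with total mass $W\geq2t$. For a $t$-element set
$T\subseteq\cF$ let $n(T)$ be the number of elements of $A$ lying in all
classes of $T$. Then $\sum_Tn(T)\geq|A|(W/2)^t/t!$, and the mean value
of $n(T)$ is at least $|A|(\sigma/2)^t$.
\end{Lem}
\begin{proof}
Let $a$ lie in $k(a)$ classes of $\cF$. The mean of $k(a)$ is $W$, and
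$\sum_Tn(T)=\sum_a\binom{k(a)}t$. Since
$\binom kt\geq\max(k-t+1,0)^t/t!$, the first claim follows by convexity.
The second follows because there are at most $(W/\sigma)^t/t!$ sets $T$.
\end{proof}

The next lemma multiplies small primes together until Lemma~\ref{large}
applies.

\begin{Lem}\label{amplify}
Fix $0<\kappa\leq\frac1{100}$, and let $x$ be large. Let
$A\subseteq[1,x]$ have at least $K$ elements, and let
$\sigma\leq(\log x)^{-1/\kappa}$. Suppose that
\begin{equation}\label{window}
(x/K)^{1/2}x^{5\kappa}\leq\sigma^{-t}\leq Kx^{-\kappa}
\end{equation}
for some $t\in\N$. Then the sum of $\alpha_p(r)^2$ over all classes with
$\sigma<\alpha_p(r)\leq2\sigma$ is at most $2\sigma^\kappa$.
\end{Lem}
\begin{proof}
Each of these classes contains at least two elements of $A$, so there
are finitely many. If the claim fails, their total mass exceeds
$\sigma^{\kappa-1}$. One prime contributes at most 1 to this mass. Hence
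the classes with $p>\sigma^{\kappa-1}/2$ form a family $\cF$ of total
mass $W\geq\sigma^{\kappa-1}/2$. We have $t\leq\log x/\log\log x$, so
that $8^t\lesssim1$, $t\leq\sigma^{-\kappa}$, and $W\geq2t$. By
\eqref{window} we also have $|A|(\sigma/2)^t\geq2$. Lemma~\ref{tuples}
and convexity now give
\[
\sum_Tn(T)(n(T)-1)\geq\frac{|A|^2}2\Big(\frac{W\sigma}{4t}\Big)^t
\geq\frac{|A|^2}2\Big(\frac{\sigma^{2\kappa}}8\Big)^t
\gtrsim|A|^2x^{-2\kappa}.
\]
If $n(T)>0$, the classes in $T$ belong to distinct primes. Their product
$q$ satisfies
\[
q\geq(\sigma^{\kappa-1}/2)^t\geq(x/K)^{1/2}x^{3\kappa}.
\]
A pair $a\neq a'$ counted for $T$ has $q^2\mid a-a'$. Since $a$ and $q$
determine $T$, each pair is counted $\lesssim1$ times. So
Lemma~\ref{large}, with $B=-A$, shows that the sum is
$\lesssim|A|^2x^{-3\kappa}$, a contradiction.
\end{proof}

We turn to part (i). Assume $\epsilon\leq\frac1{10}$, and put
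$K=x^{1/3+\epsilon}$, $\kappa=\epsilon/10$. For the rest of this section
implied constants may depend on $\epsilon$ and $\eta$. Let $\rho_p$ be
the proportion of triples with $p^2\mid a+b+c$, so that
$\rho_p\leq\|\alpha_p\|\|\beta_p\|$. By Lemma~\ref{large}, applied to
$A$ and $B+c$, the primes $p>x^{1/3}$ affect a proportion $o(1)$ of the
triples.

Put $\sigma_1=(\log x)^{-2/\kappa}$, and include in $E$ all
$p\leq x^\kappa$ having a class of mass greater than $\sigma_1$. By
Lemma~\ref{larger} there are at most $3\sigma_1^{-2}\log x$ of them.
Condition \eqref{window} reads
$x^{1/3}\leq\sigma^{-t}\leq x^{1/3+9\kappa}$, and can be met whenever
$\sigma\geq x^{-9\kappa}$. Summing Lemma~\ref{amplify} over dyadic
values of $\sigma$, and estimating smaller masses trivially, we find
\[
\sum_{p\leq x^\kappa,\ p\notin E}\|\alpha_p\|^2
\ll\sigma_1^\kappa+x^{-8\kappa}\ll(\log x)^{-2}.
\]
Since $\sum_{p\leq x^\kappa}\|\beta_p\|^2\ll\log x$, the sum of $\rho_p$
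over these primes is $o(1)$.

There remain the primes $x^\kappa<p\leq x^{1/3}$. Put
$s_p=\max(\|\alpha_p\|^2,\|\beta_p\|^2,\|\gamma_p\|^2)$. In this range
Lemma~\ref{larger} gives $\sum\rho_p\leq\sum s_p\ll1$. Add to $E$ the
$O(\log x)$ primes of this range with $\rho_p>1/\log x$. It suffices to
show that $\sum\rho_p\leq\eta/2$ for the others, so suppose that this is
false.

Discard the primes with $\rho_p\leq p^{-3/2}$, and those for which
$\rho_p/s_p$ is less than a small constant. Discard also those for which
more than $|A|(\log x)^{-1/4}$ elements of $A$ have the same residue
modulo $p$. By Lemma~\ref{larger} there are $O((\log x)^{1/2})$ primes
of the last kind, so they contribute $o(1)$. We are left with a set
$\cP$ such that $\sum_{p\in\cP}\rho_p\asymp1$, and $\rho_p\gg s_p$ for
$p\in\cP$.

\begin{Lem}\label{freiman}
There is some $m\ll1$ such that for each $p\in\cP$ there is a
progression
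\begin{equation}\label{gap}
\{g_0+n_1g_1+\dots+n_mg_m:0\leq n_i<L_i\}\subseteq\Z
\end{equation}
with $L_1\cdots L_m\ll1/\rho_p$, whose classes modulo $p^2$ have total
mass $\gg1$.
\end{Lem}
\begin{proof}
For functions $f,g,h\geq0$ on $\Z/p^2\Z$ we have
\[
\sum_{r_1+r_2+r_3=0}f(r_1)g(r_2)h(r_3)\leq\|g\|\|h\|\sum_rf(r).
\]
Let $D$ be a large constant. The part of $\alpha_p$ with values above
$Ds_p$ has sum at most $1/D$, and the part with values below $s_p/D^2$
has norm at most $\sqrt{s_p}/D$. Hence each part contributes at most
$s_p/D$ to $\rho_p$. The same applies to $\beta_p$ and $\gamma_p$, and
we choose $D$ so that $6s_p/D\leq\rho_p/2$. Let
$X,Y,Z\subseteq[0,p^2)\cap\Z$ be the sets on which the three functions
take values in $[s_p/D^2,Ds_p]$. They have $O(1/s_p)$ elements, and
$\gg s_p^{-2}$ triples in $X\times Y\times Z$ have sum $0$, $p^2$ or
$2p^2$.

Thus $\gg s_p^{-2}$ pairs in $X\times Y$ have their sum in one set of
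$O(1/s_p)$ integers. By the Balog--Szemer\'edi--Gowers theorem there is
$X'\subseteq X$ with $|X'|\gg1/s_p$ and $|X'+X'|\ll|X'|$. By Freiman's
theorem $X'$ lies in a progression \eqref{gap} with $m\ll1$ and
$L_1\cdots L_m\ll|X'|$; see \cite[Chapters 2 and 5]{TV} for both
results. The classes in $X'$ have total mass $\gg1$. Allowing $L_i=1$,
we can use the same $m$ for all $p$.
\end{proof}

These progressions have no apparent relation to each other. We shall
nevertheless find one partition which cuts many of them into thin
slices.

First we remove short sides. Put $k=\lceil8m/\kappa\rceil+2$, let $T_0$
be a large integer, and put $T_{j+1}=T_j^{2km+1}$. Implied constants
will not depend on $T_0$, and $x$ is large in terms of $T_0$. For each
$p$ there is some $0\leq j\leq m$ such that no $L_i$ lies in
$(T_j,T_{j+1}]$. Passing to a subset of $\cP$, still with
$\sum\rho_p\asymp1$, we may assume that $j$ does not depend on $p$.
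Write $T=T_j$ and $R=T_{j+1}$. Fix the coordinates with $L_i\leq T$ at
their most popular values. We obtain a progression of dimension at most
$m$, which we denote as before, with all $L_i>R$. Its classes contain a
set $A_p\subseteq A$ with $|A_p|\gg T^{-m}|A|$. Some $g_i$ with $i\geq1$
is prime to $p$, since otherwise all elements of $A_p$ would be
congruent modulo $p$.

Next we rectify, as in \cite{BLR}. Since
$\prod\lceil L_ip^{1/(3m)}\rceil\ll p^{11/6}$, the box principle gives
some $u\not\equiv0\pmod{p^2}$ and real numbers
$\phi_i\equiv ug_i/p^2\pmod1$ with
\[
0<\Phi_p:=\max_iL_i|\phi_i|\leq x^{-\kappa/(3m)}.
\]
Here $\Phi_p\neq0$ because some $g_i$ is prime to $p$. For $a\in A_p$
choose coordinates $n_i$ of its class, and put $f_p(a)=\sum n_i\phi_i$.
Then
\[
f_p(a)\equiv u(a-g_0)/p^2\pmod1,\qquad|f_p(a)|\leq m\Phi_p.
\]

Put $J=x^{\kappa/(4m)}$, so that $J^{k-2}\geq x^2$. By the box
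principle, any $a_1,\dots,a_k\in A$ satisfy a relation
$\sum\lambda_i=\sum\lambda_ia_i=0$ with integers $|\lambda_i|\leq J$,
not all zero. If all $a_i$ lie in $A_p$, then $\sum\lambda_if_p(a_i)$ is
an integer of absolute value at most $kmJ\Phi_p<1$, and therefore
vanishes. The point is that the $\lambda_i$ do not depend on $p$.

Call a tuple \emph{good} if it has such a relation with
$|\lambda_k|=\max|\lambda_i|$. By symmetry at least $|A_p|^k/k$ tuples
in $A_p^k$ are good. By averaging we can fix $a_1,\dots,a_{k-1}$ such
that
\begin{equation}\label{many}
\sum_{p\in\cP^*}\rho_p|A^*\cap A_p|\gg T^{-km}|A|,
\end{equation}
where $A^*$ is the set of $a\in A$ for which $(a_1,\dots,a_{k-1},a)$ is
good, and $\cP^*$ is the set of $p\in\cP$ with
$a_1,\dots,a_{k-1}\in A_p$. For each $a\in A^*$ fix a relation as above,
and put $v(a)=(-\lambda_i/\lambda_k)_{i<k}\in[-1,1]^{k-1}$. Then
\[
f_p(a)=\sum_{i<k}v_i(a)f_p(a_i)\qquad(p\in\cP^*,\ a\in A^*\cap A_p).
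\]

Cut $[-1,1]^{k-1}$ into cubes of side $1/R$. This partitions $A^*$ into
at most $(2R)^k$ nonempty sets $Y$, according to the position of $v(a)$.
For $p\in\cP^*$ the function $f_p$ varies by at most $km\Phi_p/R$ on
$Y\cap A_p$. Take $i$ with $L_i|\phi_i|=\Phi_p$. Once the other
coordinates are given, $n_i$ has at most $kmL_i/R+1\ll L_i/R$ possible
values. Hence $Y\cap A_p$ meets $O(1/(R\rho_p))$ classes modulo $p^2$.
Cauchy's inequality and Lemma~\ref{larger} yield
\[
R\sum_{p\in\cP^*}\rho_p|Y\cap A_p|^2\ll|Y|^2+x^{1/3}|Y|.
\]
Divide by $|Y|$ and sum over $Y$. As $(2R)^kx^{1/3}\leq|A|$, we get
\[
\Big(\sum_{p\in\cP^*}\rho_p|A^*\cap A_p|\Big)^2
\leq\sum_{Y,p}\rho_p|Y|\cdot\sum_{Y,p}\rho_p\frac{|Y\cap A_p|^2}{|Y|}
\ll\frac{|A|^2}R.
\]
Together with \eqref{many} this gives $T^{2km+1}=R\ll T^{2km}$, which is
false if $T_0$ is large enough. This proves part (i).

\section{Proof of part (ii)}

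We show that $(\log x)^{802}$ primes suffice. If this fails for some
$\eta$ and every $\nu$, there is a sequence of counterexamples with
$x\to\infty$ and $|A|,|B|\geq K=x^{1/2-o(1)}$. Let $E$ be the set of
primes $p\leq x^{1/3}$ having a class of mass greater than
$(\log x)^{-400}$. Then $|E|\leq(\log x)^{802}$ by Lemma~\ref{larger}.
Fix $0<\kappa\leq\frac1{200}$. Since $E$ does not control $A+B$,
Lemma~\ref{large} gives
\[
\sum_{p\leq x^{1/4+\kappa},\ p\notin E}\ \sum_r\alpha_p(r)\beta_p(-r)
\geq\eta-o(1).
\]
If $\sigma\geq x^{-1/4+\kappa}$, the largest $t$ with
$\sigma^{-t}\leq Kx^{-\kappa}$ is at least 2. It therefore satisfies
$\sigma^{-t}\geq(Kx^{-\kappa})^{2/3}$, and \eqref{window} holds. Apply
Lemma~\ref{amplify} with the parameter $\frac1{200}$ for
$\sigma\geq x^{-1/5}$, and with $\kappa$ for smaller $\sigma$. It
follows that the terms with $\alpha_p(r)>2x^{-1/4+\kappa}$ have
$\sum\alpha_p(r)^2\ll(\log x)^{-2}$. As in the previous section they
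contribute $o(1)$. Among the other terms, those with
$p<x^{1/4-2\kappa}$ contribute at most $2x^{-\kappa}$. By Cauchy's
inequality and Lemma~\ref{larger}, the remaining classes satisfy
$\sum\alpha_p(r)^2\gg\eta^2$, with an absolute implied constant.

Put $M=x^{1/4}$. A \emph{configuration} is a sequence of values
$x\to\infty$, together with sets $A\subseteq[1,x]$ and families $\cF$ of
classes, such that $|A|\gtrsim M^2$, and such that, uniformly over
$\cF$, the primes are $Mx^{o(1)}$ and the masses are $\lesssim1/M$. Its
\emph{weight} is $\limsup\sum_\cF\alpha_p(r)^2$. Letting $\kappa$ tend
to 0 slowly above, we obtain a configuration of positive weight. The
next two lemmas show that there is none. Write $A(d)=\{a\in A:a+d\in A\}$.

\begin{Lem}\label{popular}
Suppose that a configuration satisfies $\sum_\cF\alpha_p(r)^2\gg1$. Then
$|A|\lesssim M^2$, and there are $\gtrsim M^2$ integers $d\neq0$ with
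$|A(d)|\gtrsim M^2$.
\end{Lem}
\begin{proof}
Let $\cP$ be the set of primes occurring in $\cF$, so that
$|\cP|\lesssim M$. Two distinct elements of $A$ share at most two
classes of $\cF$. Hence a positive proportion of all pairs consists of
distinct elements sharing a class, and Lemma~\ref{large} gives
$|A|\lesssim M^2$.

Discard the classes of mass below $1/(|\cP|\log x)$, which contribute
$o(1)$. Let $S_p\subseteq\Z/p^2\Z$ be the set of remaining classes for
$p$. Then $|S_p|\lesssim M$, and the total mass of $\cF$ is $\gtrsim M$.
If $a$ lies in $k(a)$ classes of $\cF$, it follows that
$\sum_ak(a)^2=M^4x^{o(1)}$.

For $F\in\cF$ and $p\in\cP$ let $n(F,p)$ count the elements of $A\cap F$
whose class modulo $p^2$ is in $S_p$. There are $\lesssim M^3$ pairs
$(F,p)$, and $\sum n(F,p)=\sum k(a)^2$. Hence
$\sum n(F,p)(n(F,p)-1)\gtrsim M^5$. Let $D_0$ be the set of $d$ with
$0<|d|\leq x$ that are divisible by the square of a prime in $\cP$. Let
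$I(d)$ count the $(a,p)\in A(d)\times\cP$ for which the classes of $a$
and $a+d$ both lie in $S_p$. We have shown that
\[
\sum_{d\in D_0}I(d)\gtrsim M^5.
\]
Now $|D_0|\lesssim M^3$ and $\sum_d|A(d)|\lesssim M^4$. So half of this
sum comes from a set $D_1$ on which $I(d)\gtrsim M(M+|A(d)|)$.

Put $m_p(d)=|S_p\cap(S_p-d)|$ and $m(d)=\sum_pm_p(d)$. The pairs counted
by $I(d)$ fall into at most $m(d)$ classes. Cauchy's inequality and
Lemma~\ref{larger}, applied to $A(d)$, give
$I(d)^2\lesssim m(d)(M+|A(d)|)^2$. Thus $m(d)\gtrsim M^2$ on $D_1$. On
the other hand, $m_p$ has period $p^2$, is bounded by $|S_p|$, and has
sum $|S_p|^2$ over a period. Using the Chinese remainder theorem, we see
that $\sum_{|d|\leq x}m_p(d)m_{p'}(d)$ is $\lesssim M^4$ for $p\neq p'$,
and $\lesssim M^5$ for $p=p'$. Therefore
$\sum_{|d|\leq x}m(d)^2\lesssim M^6$, and $|D_1|\lesssim M^2$.

Finally, $I(d)\lesssim M|A(d)|$ implies
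$\sum_{d\in D_1}|A(d)|\gtrsim M^4$. This sum has $\lesssim M^2$ terms,
each $\lesssim M^2$, and the lemma follows.
\end{proof}

The proof of the next lemma follows the pattern of
\cite[Section 3]{GH}: popular differences are almost periods, and almost
periods occupy too few classes.

\begin{Lem}
Every configuration has weight $0$.
\end{Lem}
\begin{proof}
Let $\Lambda$ be the supremum of all weights. It is finite by
Lemma~\ref{larger}. Suppose that $\Lambda>0$. A diagonal argument gives
a configuration with $\sum_\cF\alpha_p(r)^2\to\Lambda$. For a family
$g=(g_p)$ of functions on $\Z/p^2\Z$, indexed by the primes occurring in
$\cF$, put $\|g\|^2=\sum_p\|g_p\|^2$. Let $Y\subseteq A$ have
$\gtrsim M^2$ elements, and let $g$ be supported on classes of mass
$\lesssim1/M$ with respect to $Y$. Then Cauchy's inequality and the
definition of $\Lambda$ give
\begin{equation}\label{extremal}
\frac1{|Y|}\sum_{y\in Y}\sum_pg_p(y)\leq(\Lambda+o(1))^{1/2}\|g\|.
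\end{equation}
Since $|A|\lesssim M^2$, the classes of $\cF$ have mass $\lesssim1/M$
with respect to every such $Y$.

Let $f_p$ equal $\alpha_p$ on the classes of $\cF$, and 0 elsewhere. Put
$H(n)=\sum_pf_p(n)$. The mean of $H$ on $A$ is $\|f\|^2=\Lambda+o(1)$.
Let $A'$ consist of the $\lceil|A|/2\rceil$ elements with the largest
values of $H$. By \eqref{extremal} the mean of $H$ on $A'$ is at most
$\Lambda+o(1)$, so the mean on $A\setminus A'$ is at least
$\Lambda-o(1)$. Hence $H\geq\Lambda-o(1)$ everywhere on $A'$. By
Cauchy's inequality, $A'$ and $\cF$ then satisfy the hypothesis of
Lemma~\ref{popular}. We obtain a set $D$ of $\gtrsim M^2$ nonzero
integers $d$ with $|A'(d)|\gtrsim M^2$.

Put $f_p^d(r)=f_p(r+d)$. For $d\in D$ we may apply \eqref{extremal} to
$Y=A'(d)$ and $g=f+f^d$, because both $Y$ and $Y+d$ lie in $A$. The left
side is at least $2\Lambda-o(1)$, so $\|f+f^d\|^2\geq4\Lambda-o(1)$. By
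the parallelogram law,
\[
\|f-f^d\|=o(1).
\]
This is uniform in $d\in D$, as we may take the worst $d$ for each $x$.

Fix a large integer $j$. Let $D_p$ be the set of $d\in D$ with
$p\nmid d$ and $\|f_p-f_p^d\|\leq\|f_p\|/j$. For given $d$, the sum of
$\|f_p\|^2$ over the primes with $d\notin D_p$ is at most
$j^2\|f-f^d\|^2+O(\max_p\|f_p\|^2)=o(1)$. Thus
\begin{equation}\label{periods}
\sum_p\|f_p\|^2|D_p|\geq(\Lambda-o(1))|D|,
\end{equation}
and this remains true if we omit the primes with $\|f_p\|^2\leq2/p^2$.

For any other $p$ let $G$ be the image of $D_p$ in $\Z/p^2\Z$. If $s$ is
a sum of at most $j$ elements of $G$, then $\|f_p-f_p^s\|\leq\|f_p\|$,
that is, $\langle f_p,f_p^s\rangle\geq\|f_p\|^2/2$. Since
$\sum_s\langle f_p,f_p^s\rangle\leq1$, there are at most
$2/\|f_p\|^2<p^2$ such $s$. Chowla's theorem \cite{Cho} states that
$|U+V|\geq\min(n,|U|+|V|-1)$ for nonempty $U,V\subseteq\Z/n\Z$, provided
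that $0\in V$ and all other elements of $V$ are units. Taking
$V=G\cup\{0\}$ repeatedly, we obtain $j|G|\leq2/\|f_p\|^2$.

So at least $\frac j2\|f_p\|^2|D_p|^2$ pairs in $D^2$ are congruent
modulo $p^2$. By \eqref{periods} and Cauchy's inequality, the sum of
these numbers over $p$ is at least $(j\Lambda/2-o(1))|D|^2$. For large
$j$ this contradicts Lemma~\ref{larger}.
\end{proof}

\section{Proof of parts (iii), (iv) and the corollary}

Assume $\epsilon\leq\frac1{10}$, and put $K=x^{1/2+\epsilon}$,
$\kappa=\epsilon/20$, $\sigma_0=(\log x)^{-1/\kappa}$. Let
$y=\max(y_0,\log(1/\delta))$, where $y_0$ is large in terms of
$\epsilon$ and $\eta$. By Lemma~\ref{large} we need only consider primes
$p\leq x^{1/4}$. Call a class \emph{heavy} for $A$ if either
$y<p\leq x^\kappa$ and its mass exceeds $p^{-1-\kappa}$, or
$x^\kappa<p\leq x^{1/4}$ and its mass exceeds $\sigma_0$. Define heavy
classes for $B$ in the same way.

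\begin{Lem}
For each of the two sets, the heavy classes have total mass at most some
$W_0\ll_\epsilon w$.
\end{Lem}
\begin{proof}
Consider a family of classes with primes greater than $P$ and masses
greater than $\sigma$. In Lemma~\ref{tuples} we then have
$n(T)\leq xP^{-2t}+1$. Hence, if
\begin{equation}\label{few}
|A|(\sigma/2)^t>xP^{-2t}+1,
\end{equation}
the family has total mass less than $2t$. If \eqref{few} holds for
$t=1$, the family is empty. Taking $P=x^\kappa$, $\sigma=\sigma_0$,
$t=\lceil1/\kappa\rceil$, we see that the primes above $x^\kappa$
contribute $O_\epsilon(1)$.

Now let $y\leq P\leq x^\kappa$, and consider the heavy classes with
$P<p\leq\min(P^{1+\kappa},x^\kappa)$. We can take
$\sigma=2P^{-1-3\kappa}$. Let $t$ be least with
$P^{(1-3\kappa)t}>2/\delta$. Then $|A|(\sigma/2)^t>2xP^{-2t}$, while
\[
P^t\leq x^\kappa(2/\delta)^{1/(1-3\kappa)}\leq x^{1/2}.
\]
So \eqref{few} holds. Either $t=1$ and there are no such classes, or
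their total mass is less than $4(t-1)\ll\log(1/\delta)/\log P$. Summing
over $P=y^{(1+\kappa)^i}$, $i\geq0$, gives
$O_\epsilon(\log(1/\delta)/\log y)=O_\epsilon(w)$.
\end{proof}

Put $\lambda=\eta/(4W_0)$. Let $E$ consist of the primes up to $y$,
together with those having a class which is heavy for $A$ and has mass
greater than $\lambda$. Then $|E|\leq y+W_0/\lambda\ll_{\epsilon,\eta}w^2$.
It remains to bound $\sum\alpha_p(r)\beta_p(-r)$, taken over all classes
with $p\leq x^{1/4}$ and $p\notin E$.

The terms for which $r$ is heavy for $A$ and $-r$ is heavy for $B$
contribute at most $\lambda W_0=\eta/4$. The other terms with
$p\leq x^\kappa$ contribute at most $2\sum_{p>y}p^{-1-\kappa}\leq\eta/4$.
The interval in \eqref{window} contains $[x^{1/4},x^{1/2}]$, so
Lemma~\ref{amplify} applies whenever $x^{-1/2}\leq\sigma\leq\sigma_0$.
Hence the classes with $x^\kappa<p\leq x^{1/4}$ which are not heavy for
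$A$ satisfy $\sum\alpha_p(r)^2=o(1)$. In this range
$\sum\|\beta_p\|^2\ll_\epsilon1$, so these classes contribute $o(1)$.
The same holds with $A$ and $B$ interchanged, and part (iii) follows.

For part (iv) we may assume that $\delta$ is small, since otherwise $w$
is bounded and the multiples of 4 will do. Let $r$ be the largest prime
with $(2r^3)^{2r+2}\leq1/\delta$, so that $r\asymp w$. Identify the
points of a projective plane of order $r$ with $r^2+r+1$ primes in
$(r^3,2r^3]$. For a line $L$ let $q_L$ be the product of its $r+1$
points. Put $n=\lfloor\delta x\rfloor$, and let $S$ be the set of
positive integers up to $n$ that are coprime to all points. Then
$|S|\geq0.9n$. Define
\[
A=\bigcup_Lq_L^2S.
\]
The union is disjoint, $A\subseteq[1,x]$, and $|A|\geq\delta x$. Any two
lines meet, so no element of $A+A$ is squarefree.

Let $p$ be any prime, and consider the sums $q_L^2s+q_{L'}^2s'$ which
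are divisible by $p^2$. If $p\notin L'$, then $L$, $L'$ and $s$
determine $s'$ modulo $p^2$. If $p\in L'$, then also $p\in L$, and the
proportion of pairs of lines through $p$ is at most $r^{-2}$. As
$n\geq r^2$ and $\sum_pp^{-2}<0.46$, the proportion of sums divisible by
the square of a prime in a given set $E$ is at most
\[
\sum_{p\in E}\Big(\frac{10}9\Big(\frac1{p^2}+\frac1n\Big)
+\frac1{r^2}\Big)\leq0.52+\frac{3|E|}{r^2}.
\]
If $E$ controls $A+A$ up to $\frac14$, this is at least $\frac34$, and
so $|E|\gg r^2\gg w^2$.

To deduce the corollary, fix $z$ and $\eta$, and take $E$ from part (i)
or (ii). Since $A$ is well distributed, the proportion of sums not
divisible by $p^2$ for any $p\leq z$ tends to
$\prod_{p\leq z}(1-p^{-2})$. For the same reason the primes $p>z$ in $E$
affect a proportion at most $1/z+o(1)$. The primes outside $E$ affect a
proportion at most $\eta$. Letting $z\to\infty$ and $\eta\to0$ gives the
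first two claims, and the choice $\eta=\frac1{10}$ gives the last.

\section{Proof of Theorem \ref{subset}}

A progression \eqref{gap} is \emph{proper} if it has $L_1\cdots L_m$
elements.

\begin{Lem}\label{progression}
Fix $m\geq1$ and $\theta>0$, and let $X$ be large. Let $Q\subseteq[0,X]$
be a proper progression \eqref{gap} with all $L_i\geq X^\theta$ and
$|Q|\geq X^{1/3+\theta}$. If $\gcd(g_0,\dots,g_m)$ is squarefree, then
$Q$ contains a squarefree integer.
\end{Lem}
\begin{proof}
Put $d=\gcd(g_1,\dots,g_m)$. For squarefree $e$ let $\varrho(e)$ be the
proportion of vectors $(n_i)$ modulo $e^2$ with
$e^2\mid g_0+\sum n_ig_i$. This function is multiplicative. We have
$\varrho(p)=p^{-2}$ for $p\nmid d$, and the hypothesis gives
$\varrho(p)\leq1/p$ for $p\mid d$.

Let $h$ be the order of the subgroup generated by $g_1,\dots,g_m$ modulo
$e^2$. The proportion of elements of $Q$ divisible by $e^2$ is
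$\varrho(e)+O(hX^{-\theta})$, since the condition depends only on the
$n_i$ modulo $h$. Also, some $g_i$ has order at least $h^{1/m}$, so this
proportion and $\varrho(e)$ are both at most $h^{-1/m}+X^{-\theta}$.
Their difference is therefore always $O(X^{-\theta/(m+1)})$. We now
apply inclusion and exclusion to the primes which divide $d$ or are at
most $\log X$. There are $X^{o(1)}$ terms, and we find that a proportion
$\gg\varphi(d)/d\gg1/\log\log X$ of $Q$ is not divisible by the square
of any of these primes. It suffices to show that the other primes remove
a proportion $O(1/\log X)$.

A prime $p\nmid d$ removes a proportion at most $p^{-2}+X^{-\theta}$,
which is enough for $p\leq X^{\theta/2}$. For $p>X^{1/3}$ apply
Lemma~\ref{large} to $B=Q-g_0$ and $A=Q-B$. We have
$|Q|\leq|A|\leq2^m|Q|$, and every element of $Q$ has $|B|$
representations as $a+b$. So these primes remove a proportion at most
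$X^{-\theta/2+o(1)}$.

Finally let $X^{\theta/2}<p\leq X^{1/3}$ and $p\nmid d$. Let
$\cB\subseteq\mathbb R^m$ be the box $|n_i|\leq L_i-1$, and let
$\Gamma_p\subseteq\Z^m$ be the lattice of index $p^2$ defined by
$p^2\mid\sum n_ig_i$. At most $|\Gamma_p\cap\cB|$ elements of $Q$ are
divisible by $p^2$. If $\Gamma_p\cap\cB$ spans $\mathbb R^m$, then
$m\cB$ contains a fundamental domain of $\Gamma_p$. Comparing volumes
gives $|\Gamma_p\cap\cB|\ll|Q|/p^2$, which is acceptable. Otherwise
$\Gamma_p\cap\cB$ lies in a hyperplane. With $R=X^{\theta/(2m)}$, it is
then covered by $O(R^{m-1})$ translates of $(2R)^{-1}\cB$, whence
\[
|\Gamma_p\cap\cB|\ll R^{m-1}|\Gamma_p\cap R^{-1}\cB|.
\]
Since $Q$ is proper, a nonzero integer vector in $\cB$ satisfies
$0<|\sum n_ig_i|\leq X$, and so lies in $O(1)$ of the lattices
$\Gamma_p$. The primes of the second kind thus remove
\[
\ll R^{m-1}\big(X^{1/3}+|Q|R^{-m}\big)\ll|Q|/R
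\]
elements in total.
\end{proof}

We use the following result of Conlon, Fox and Pham
\cite[Theorem 1.5]{CFP}. There is an absolute constant $c>0$ such that,
if $A\subseteq[1,x]$ has $K\geq x^{1/8}$ elements and
$K^{1/2}\leq s\leq cK/\log K$, then there are a set $\hat A\subseteq A$
with $|A\setminus\hat A|\ll s\log K$ and a proper progression
\[
P=\Big\{\sum_{i=1}^mn_ig_i:a_i\leq n_i\leq b_i\Big\}
\supseteq\hat A\cup\{0\},\qquad m\ll1,
\]
with the following property. The progression given by
$csa_i\leq n_i\leq csb_i$ is proper, and a translate $Q$ of it lies in
$\Sigma(A')$ for some $A'\subseteq\hat A$ with $|A'|\leq s$.

We may assume that $a_i<b_i$ are integers. Take
$s=\lfloor K^{1-2\epsilon}\rfloor$, and put $X=Kx$ and
$d=\gcd(g_1,\dots,g_m)$. Then $d$ divides all elements of $\hat A$ and
of $Q$, and $|A\setminus\hat A|\leq K^{1-\epsilon}$. All sides of $Q$
have length $\gg s$, and $|Q|\gg s^mK$.

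In case (ii) we have $X\leq K^{6-20\epsilon}$ and
$|Q|\gg K^{2-2\epsilon}$, so $|Q|\geq X^{1/3+\epsilon/2}$. Suppose that
$\gcd(n,d)$ is squarefree for some $n\in\Sigma(A)$. Omitting the
summands from $\hat A$ does not change this gcd, so we may take
$n\in\Sigma(A\setminus\hat A)$. Then
$n+Q\subseteq\Sigma(A)\subseteq[0,X]$, and Lemma~\ref{progression} with
$\theta=\epsilon/2$ gives a squarefree subset sum, contrary to the
hypothesis.

In case (i) we are done unless $d$ is squarefree, so assume that it is.
If $m\geq2$, then $|Q|\gg K^{3-4\epsilon}$ and $X\leq K^{9-32\epsilon}$,
and Lemma~\ref{progression} gives a squarefree element of $Q$. If $m=1$,
put $Y=s(b_1-a_1)$, so that $Y\geq K\geq x^{1/8}$. The elements of
$\hat A$ are at most $d(b_1-a_1)$. Hence $Q=dI$, where
$I\subseteq[0,Y]$ is an interval of $\gg Y$ integers. By inclusion and
exclusion, the number of squarefree integers in $I$ that are coprime to
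$d$ is
\[
|I|\frac{\varphi(d)}d\prod_{p\nmid d}\Big(1-\frac1{p^2}\Big)
+O\big(x^{o(1)}Y^{1/2}\big)>0.
\]
So $Q$ again contains a squarefree integer. This contradiction completes
the proof.

\end{document}
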